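\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SL}{\mathbf{SL}(2,\mathbb{R})}
\newcommand{\tSL}{\widetilde{\SL}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\arch}{\operatorname{arch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The subelliptic heat kernels on $\SL$ and on its universal covering: sharp global estimates and optimal functional inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the subelliptic heat kernels of $\SL$ and of its universal covering, up to multiplicative constants, at every time and every point. We do the same on the anti-de Sitter spaces of all odd dimensions. On the two groups we then find all the admissible multipliers and constant terms in the Li--Yau inequality. We also show that the best constant in the $L^q$ gradient bound for the semigroup has order $((1+t)^{3/2}e^t)^{1/q}$ for $1\le q<\infty$, and that the reverse Poincar\'e constant tends to $2$.
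\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to find the exact size of the heat kernel of the canonical sublaplacian on $\SL$ and on its universal covering $\tSL$. The latter is the three-dimensional Sasakian model of negative curvature. It lies above the hyperbolic plane as the Heisenberg group lies above the Euclidean plane.

On the Heisenberg group, matching upper and lower bounds come from the work of Hueber and M\"uller \cite{HM}, Beals, Gaveau and Greiner \cite{BGG} and H.-Q.~Li \cite{Li2}; see \cite{El,LZ} for other groups of step two. On hyperbolic spaces they are due to Davies and Mandouvalos \cite{DM}; see \cite{AJ} for symmetric spaces. For $\tSL$, Bonnefont \cite{Bo} found an integral representation of the kernel $\tp_t$, its small time asymptotics at each fixed point, and the bound
\[
\tp_t\le C_\e\, t^{-2}e^{-\delta_\e t}e^{-d^2/4(1+\e)t},
\]
where $d$ is the subriemannian distance to the identity. Wang \cite{Wa} extended the representation and the asymptotics to anti-de Sitter spaces (see also \cite{BD}). Recently Baudoin and Yang \cite{BY} obtained, for left-invariant sublaplacians on all connected Lie groups, Gaussian bounds with different exponents on the two sides, a Li--Yau inequality, and the bound $|\nabla P_tf|\le Ce^{Ct}P_t|\nabla f|$. To our knowledge, matching global bounds were not known in negative curvature.

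We prove that, in cylindrical coordinates $(r,\theta,z)$ and for all $t>0$,
\[
\tp_t(r,z)\asymp\frac{e^{-t}}{t^2}
\left(\frac{\cosh^2r}{\ell^2}+\frac{\sinh^2r}{t\,\ell}+\frac{d\sinh r}{t}\right)^{-1/2}e^{-d^2/4t},
\qquad \ell=\ln\Big(2+\frac{(1+t)\sinh r}{d+t}\Big).
\]
Here $\asymp$ means that the ratio lies between two positive constants. The kernel of $\SL$ is comparable to $(1+t)^{1/2}\tp_t$ for $|z|\le\pi$. Theorems \ref{main} and \ref{wrap} give these results in every odd dimension.

The proof rests on the observation that the integrand in Bonnefont's formula is the Laplace transform of an infinitely divisible law with a Gamma factor. For the laws that occur, the saddle point approximation of Daniels \cite{Da} is correct up to absolute constants, even when it is not asymptotically exact. The link between such laws and Pick functions is classical \cite{Bon}, and the conformal map that we use is a simple case of the one of Marchenko and Ostrovskii \cite{MO}.

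The estimates have several consequences on the two groups. The Li--Yau inequality of \cite{BBBQ,Bo} has a multiplier larger than $3$, and that of \cite{BY} has unspecified constants. We show that every multiplier $\alpha>1$ is admissible and that the best constant term is $\alpha^2/(\alpha-1)$. This is the analogue of a result of Yu and Zhao \cite{YZ} on hyperbolic spaces. Next, we replace the factor $Ce^{Ct}$ of \cite{BY} by its true order $(1+t)^{3/2}e^t$; on the Heisenberg group this factor is bounded, by a theorem of H.-Q.~Li \cite{Li1}. Finally, we answer the question of \cite[Section 4.4]{Bo} on the reverse Poincar\'e constant in large time.

Section \ref{s2} fixes the notation and recalls the results of \cite{Bo,Wa} that we use. Section \ref{s3} contains the estimates of the kernels, and Section \ref{s4} the functional inequalities.

\section{Preliminaries on $\SL$ and on $\tSL$}\label{s2}

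Let $\G$ be $\SL$ or $\tSL$, and let $X,Y,Z$ be the left-invariant vector fields generated by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Put $L=X^2+Y^2$, $P_t=e^{tL}$ and $\Gamma(f)=|\nabla f|^2=(Xf)^2+(Yf)^2$. We use the coordinates $\exp(r\cos\theta\,X+r\sin\theta\,Y)\exp(zZ)$, with $z\in\R$ on $\tSL$ and $z\in[-\pi,\pi]$ on $\SL$. By \cite[Section 2]{Bo}, the Haar measure is $d\mu=\frac12\sinh2r\,dr\,d\theta\,dz$, and with $T=\tanh r\,\partial_z+\frac{2}{\sinh 2r}\partial_\theta$,
\[
L=\partial_r^2+2\coth2r\,\partial_r+T^2,\qquad \Gamma(f)=(\partial_rf)^2+(Tf)^2 .
\]
The heat kernels issued from the identity are denoted by $p_t(r,z)$ on $\SL$ and $\tp_t(r,z)$ on $\tSL$. They are invariant under $g\mapsto g^{-1}$, and $\|\tp_t\|_\infty=e^{-t}/32t^2$ \cite[Section 3.2]{Bo}.

These are the case $n=1$ of the subelliptic heat kernels $p_{n,t}$ and $\tp_{n,t}$ of the anti-de Sitter space of dimension $2n+1$ and of its universal covering. There the radial part of the sublaplacian is $\partial_r^2+((2n-1)\coth r+\tanh r)\partial_r+\tanh^2r\,\partial_z^2$. By \cite[Section 3.1]{Bo} and \cite[Section 3.1]{Wa},
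\begin{equation}\label{rep}
\tp_{n,t}(r,z)=\frac{e^{-n^2t}}{4\pi t}\int_\R e^{\frac{(y-iz)^2}{4t}}
\Big(\frac{-1}{2\pi\sinh\rho}\,\partial_\rho\Big)^n e^{-\frac{\rho^2}{4t}}\,dy,
\qquad \cosh\rho=\cosh r\cosh y,
\end{equation}
and $p_{n,t}(r,z)=\sum_{k\in\Z}\tp_{n,t}(r,z+2k\pi)$. By symmetry and continuity, it will be enough to estimate $\tp_{n,t}$ for $r>0$ and $z\ge0$.

For $K<\pi^2$ set
\[
m=\frac{\sin\sqrt K}{\sqrt K}=\prod_{j\ge1}\Big(1-\frac K{j^2\pi^2}\Big),\qquad
h_j=\frac1{j^2\pi^2-K},\qquad h=-\partial_K\ln m=\sum_{j\ge1}h_j .
\]
The product formula and the identity $h=(\rho\coth\rho-1)/2\rho^2$ for $K=-\rho^2$ give
\begin{equation}\label{mh}
h\asymp h_1\asymp\frac1m\gtrsim1\quad(K\ge-1),\qquad
h\asymp\frac1\rho,\quad m=\frac{\sinh\rho}\rho\quad(K=-\rho^2\le-1).
\end{equation}
Given $r>0$, define $a\in(0,\pi/2)$ by $\sin a=\tanh r$, and let $\lambda_*=\pi-a$. For $|\lambda|<\lambda_*$ define $K(\lambda)\in[-r^2,\pi^2)$ by
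\[
\cos\sqrt{K(\lambda)}=\cosh r\cos\lambda .
\]
From now on $m,h,h_j$ are evaluated at $K(\lambda)$, and primes denote derivatives in $\lambda$. We have $K'=2\cosh r\sin\lambda/m$. With $\xi=\sinh r/m$, this gives
\begin{equation}\label{Kder}
K'^2=4(\xi^2+K),\qquad K''=2+4h\xi^2 .
\end{equation}

The formula of \cite[Section 3.2]{Bo} for the distance $d=d(r,z)$ to the identity of $\tSL$ can be written
\begin{equation}\label{dist}
d^2=\max_{0\le\lambda<\lambda_*}\big((\lambda+|z|)^2-K(\lambda)\big).
\end{equation}
Indeed, for $z\ge0$ this function of $\lambda$ is strictly concave by \eqref{Kder}. Its critical point is the number $-\theta(r,z)$ of \cite{Bo}, and its critical value is $\xi^2=(\lambda+z)^2\tanh^2r/\sin^2\lambda$. Since $K\ge\lambda^2-r^2$, with equality at $0$, we get, for $|z|\le|z'|$,
\begin{gather}
r^2+z^2\le d^2\le r^2+z^2+2\pi|z|,\label{d1}\\
0\le \big(d^2(r,z')-z'^2\big)-\big(d^2(r,z)-z^2\big)\le2\pi(|z'|-|z|).\label{d2}
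\end{gather}
In particular $d$ is also the distance on $\SL$ when $|z|\le\pi$.

We shall use the quantities
\[
V=1+\frac1{\sqrt t}+\frac dt,\qquad
\ell=\ln\Big(2+\frac{(1+t)\sinh r}{d+t}\Big),\qquad
\Sigma=\frac{\cosh^2r}{\ell^2}+\frac{\sinh^2r}{t\,\ell}+\frac{d\sinh r}t .
\]
Because $d\ge r$,
\begin{equation}\label{crude}
\ell\lesssim1+r,\qquad \frac{e^{2r}}{(1+r)^2}\lesssim\Sigma\lesssim e^{2r}\Big(1+\frac{d^2}t\Big).
\end{equation}
The constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$, unless another dependence is indicated.

\section{The subelliptic heat kernels on $\SL$ and $\tSL$}\label{s3}

\subsection{Structure of the integral representation}

Let $\Omega=\C\setminus\{\lambda\in\R:|\lambda|\ge\lambda_*\}$. Let $\mathcal P$ be the cone of the functions on $\Omega$ of the form
\begin{equation}\label{pick}
\psi(\lambda)=\psi(0)+\int_{[\lambda_*,\infty)}\Big(\frac1{x-\lambda}+\frac1{x+\lambda}-\frac2x\Big)\nu(dx),
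\end{equation}
where $\psi(0)\in\R$ and $\nu$ is a positive measure with $\int x^{-3}d\nu<\infty$. On $[0,\lambda_*)$ they satisfy $\psi'\ge0$ and $\psi''\ge0$.

We use Nevanlinna's representation of Pick functions \cite[Chapter II]{Do} in the variable $\lambda^2$. It says the following. If $\psi$ is even and holomorphic on $\Omega$, real on $(-\lambda_*,\lambda_*)$, and $\Im\psi\ge0$ in the open first quadrant, then $\psi-c\lambda^2\in\mathcal P$, where $c=-\lim_{y\to\infty}\psi(iy)/y^2$.

\begin{lemma}\label{structure}
The function $K$ extends holomorphically to $\Omega$. Put $\varphi=-\ln m$. The functions $K-\lambda^2$, $\ln h_j$, $\varphi$ and $\varphi-\ln h_j$ belong to $\mathcal P$, and the measure of $\varphi$ satisfies
\begin{equation}\label{nu}
\nu(dx)\ge\tfrac12\max(1,\lfloor x/\pi\rfloor)\,1_{x>\lambda_*}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $\Im\lambda>0$ the number $\cosh r\cos\lambda$ is not in $[-1,1]$. The cosine is a covering of $\C\setminus[-1,1]$ by the upper half-plane. So there is a holomorphic function $k$ on the upper half-plane such that
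\[
\cos k=\cosh r\cos\lambda,\qquad \Im k>0,\qquad k(iy)=i\arch(\cosh r\cosh y).
\]
As $\Im\lambda\to\infty$ we have $k=\lambda+i\ln\cosh r+o(1)$, uniformly in $\Re\lambda$. If $\Re k=0$, then $\cos\lambda>0$, so $\Re\lambda=2\pi j$ for some integer $j$. On this vertical half-line $\Re k$ is constant, hence equal to $2\pi j$, and so $j=0$. It follows that $\Re k>0$ and $\Im k^2>0$ in the open first quadrant.

The function $-\arch^2(\cosh r\cos\lambda)$ is holomorphic on $\Omega\cap\{|\Re\lambda|<\pi\}$. It agrees with $K$ on the real interval and with $k^2$ on the positive imaginary axis. By reflection, $K$ extends to an even holomorphic function on $\Omega$, which omits $[\pi^2,\infty)$. Nevanlinna's theorem gives $K-\lambda^2\in\mathcal P$. It also applies, with $c=0$, to each function $-\ln(1-K/j^2\pi^2)$ and to any sum of distinct such functions. This proves the first assertions.

Let $x_1,x_2,\dots$ be the numbers $j\pi\pm a$, $j\ge1$. For some $c_r>0$,
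\[
Km^2=1-\cosh^2r\cos^2\lambda=\cosh^2r\,\sin(\lambda-a)\sin(\lambda+a)
=c_r(\lambda^2-a^2)\prod_i\Big(1-\frac{\lambda^2}{x_i^2}\Big).
\]
Therefore
\[
\varphi=\mathrm{const}+\frac12\ln\frac K{\lambda^2-a^2}-\frac12\sum_i\ln\Big(1-\frac{\lambda^2}{x_i^2}\Big).
\]
Let $\nu_1$ be the measure of $K-\lambda^2$. Since $K(a)=0$,
\[
\frac K{\lambda^2-a^2}=1+\int\frac{2x\,\nu_1(dx)}{(x^2-a^2)(x^2-\lambda^2)},
\]
and so the logarithm of this quotient belongs to $\mathcal P$. Finally, $-\ln(1-\lambda^2/x_i^2)$ has the measure $1_{x>x_i}dx$. Counting the $x_i$ gives \eqref{nu}.
\end{proof}

\subsection{A uniform saddle point estimate}

\begin{proposition}\label{saddle}
Let $\pi/2\le\lambda_*\le\pi$, let $\psi\in\mathcal P$ have a measure satisfying \eqref{nu}, and let $b\ge0$. Let $\bar\lambda\in[0,\lambda_*)$ be the solution of $\psi'(\bar\lambda)=b$, and put $\sigma^2=\psi''(\bar\lambda)$, $\delta=\lambda_*-\bar\lambda$ and $N=\sigma\delta$. Then
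\[
I(b):=\frac1{2\pi}\int_\R e^{\psi(iy)-iby}\,dy\asymp\frac{e^{\psi(\bar\lambda)-b\bar\lambda}}{\sigma},
\qquad
I(b)=\frac{e^{\psi(\bar\lambda)-b\bar\lambda}}{\sqrt{2\pi}\,\sigma}\big(1+O(N^{-1})\big).
\]
All the constants are absolute.
\end{proposition}

\begin{proof}
By \eqref{nu}, $\psi'$ increases from $0$ to $\infty$ on $[0,\lambda_*)$, so $\bar\lambda$ exists. Write $A=x-\bar\lambda\ge\delta$ and $B=x+\bar\lambda$. Then $\sigma^2=2\int(A^{-3}+B^{-3})\,d\nu\ge1/2\delta^2$, that is, $N\ge1/\sqrt2$.

\smallskip
\emph{The contour.} If $\Re\lambda^2\le0$, the real part of the integrand in \eqref{pick} is at most $-2|\lambda|^4/x(x^2+|\lambda|^2)^2$. Integrating over $|\lambda|\le x\le2|\lambda|$ gives $\Re\psi(\lambda)\le\psi(0)-c|\lambda|$ for $|\lambda|\ge\pi$. We may therefore move the contour to $\bar\lambda+\gamma$, where $\gamma$ is the union of the rays $\zeta=\tau e^{\pm i\pi/3}$, $\tau\ge0$, oriented upwards. We get
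\[
I(b)=\frac{e^{\psi(\bar\lambda)-b\bar\lambda}}{2\pi i}\int_\gamma e^{R(\zeta)}d\zeta,
\]
where
\[
R(\zeta)=\psi(\bar\lambda+\zeta)-\psi(\bar\lambda)-b\zeta
=\zeta^2\int\Big(\frac1{A^2(A-\zeta)}+\frac1{B^2(B+\zeta)}\Big)d\nu .
\]
On $\gamma$ we have $|A-\zeta|\ge\frac{\sqrt3}2A$ and $|B+\zeta|\ge B$. Hence
\begin{equation}\label{taylor}
|R|\le\sigma^2\tau^2,\qquad |R-\sigma^2\zeta^2/2|\le\sigma^2\tau^3/\delta .
\end{equation}
Moreover,
\begin{align*}
-\Re R&=\frac{\tau^2}2\int\Big(\frac{A+\tau}{A^2(A^2-A\tau+\tau^2)}+\frac{B-\tau}{B^2(B^2+B\tau+\tau^2)}\Big)d\nu\\
&\ge\frac{\tau^2}2\int\frac{A^{-1}+\tau(A^{-2}-B^{-2})}{A^2+\tau^2}\,d\nu .
\end{align*}
The term $A^{-1}$ contributes at least $\sigma^2\min(\tau,\delta)^2/16$. Suppose now that $\tau\ge\delta$. For $\delta\le A\le2\delta$ we have $B\le2\pi$ and $A^{-2}-B^{-2}\ge\bar\lambda/4\pi\delta^2$. By \eqref{nu}, this range contributes at least $c\bar\lambda\tau/\delta$. The range $\tau\le A\le2\tau$ has mass at least $c\tau^2$, and it contributes at least $c\tau$ through the term $A^{-1}$. Since $\bar\lambda+\delta\ge\pi/2$, we obtain
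\begin{equation}\label{decay}
\Re R\le-c\sigma^2\tau^2\quad(\tau\le\delta),\qquad
\Re R\le-c(N^2+\tau/\delta)\quad(\tau\ge\delta).
\end{equation}
In particular,
\begin{equation}\label{moment}
\int_\gamma(1+\sigma^2\tau^2)\,|e^R|\,|d\zeta|\le C/\sigma,
\end{equation}
which proves the upper bound.

For $\tau\le\delta$, \eqref{taylor} and \eqref{decay} give $|e^R-e^{\sigma^2\zeta^2/2}|\le\sigma^2\tau^3\delta^{-1}e^{-c\sigma^2\tau^2}$, whose integral is $O(1/\sigma N)$. The integrals of both exponentials over $\tau\ge\delta$ are $O(\delta e^{-cN^2})$. Since $\int_\gamma e^{\sigma^2\zeta^2/2}d\zeta=i\sqrt{2\pi}/\sigma$, the second formula follows. It gives the lower bound when $N\ge N_0$, for an absolute constant $N_0$.

\smallskip
\emph{The lower bound for $N\le N_0$.} With $\Pi(y)=\int e^{-x|y|}\nu(dx)$, we have
\[
\psi(\lambda)-\psi(0)=\int_\R(\cosh\lambda y-1)\,\Pi(y)\,dy,\qquad|\Re\lambda|<\lambda_* .
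\]
By Fourier inversion, $e^{-\psi(0)}I$ is the continuous density of the symmetric infinitely divisible law with L\'evy density $\Pi$. The tilted density $\bar I(y)=e^{\bar\lambda y-\psi(\bar\lambda)}I(y)$ has mean $b$ and variance $\sigma^2$. Its L\'evy density is $e^{\bar\lambda y}\Pi(y)$, which is at least $e^{-\delta y}/2y$ for $y>0$, by \eqref{nu}.

Thus $\bar I$ is the law of a sum $U+U'$ of independent variables, where $U$ has the Gamma density $g(y)=\sqrt{\delta/\pi y}\,e^{-\delta y}1_{y>0}$. The variable $b-U'$ has mean $1/2\delta$ and variance at most $\sigma^2$. The inequalities of Cantelli and Chebyshev give
\[
\mathbb P(b-U'>0)\ge\frac1{1+4N_0^2},\qquad
\mathbb P(b-U'>M/\delta)\le\frac{N_0^2}{(M-1/2)^2}.
\]
Hence $\mathbb P(0<b-U'\le M/\delta)\ge c$ for an absolute constant $M$. The function $y\mapsto\mathbb E\,g(y-U')$ is lower semicontinuous and equals $\bar I$ almost everywhere. Therefore $\bar I(b)\ge\mathbb E\,g(b-U')\ge c\delta\ge c'/\sigma$.
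\end{proof}

\subsection{Sharp estimates on the universal covering}

Fix $t,r>0$ and $z\ge0$, and put
\[
\Phi(\lambda)=\frac{K(\lambda)-(\lambda+z)^2}{4t},\qquad
E=\sinh^2r\;h\Big(h+\frac1t\Big),\qquad J=\frac1m\Big(h+\frac1t\Big).
\]
By \eqref{dist}, the minimum of $\Phi$ on $[0,\lambda_*)$ is $-d^2/4t$. For $\beta>0$, let $\lambda_\beta\in[0,\lambda_*)$ be the critical point of the strictly convex function $\Phi+\beta\varphi$.

\begin{lemma}\label{compare}
On $[0,\lambda_*)$ we have $\varphi'^2\le C\varphi''$ and $m^2(\Phi''+\varphi'')\asymp1+E$. For $1\le\beta\le2n$,
\[
0\le\Phi(\lambda_\beta)+\frac{d^2}{4t}\le C,\qquad 0\le\varphi(\lambda_1)-\varphi(\lambda_\beta)\le C .
\]
\end{lemma}

\begin{proof}
Let $\eta=\sum h_j^2$. Then $\eta\le h^2$, and $\eta\asymp h^2$ for $K\ge0$. By \eqref{Kder},
\[
\Phi''=\frac{h\xi^2}t,\qquad\varphi'^2=4h^2(\xi^2+K),\qquad
\varphi''=4\eta(\xi^2+K)+2h+4h^2\xi^2 .
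\]
So $\varphi''\asymp h^2\xi^2+h+h^2K_+$. This gives the first claim, and also
\[
m^2(\Phi''+\varphi'')\asymp E+m^2(h+h^2K_+).
\]
If $K\ge-1$, the last term is comparable to $m+K_+\asymp1$, by \eqref{mh}. If $K=-\rho^2\le-1$, then $\rho\le r$, and both this term and $1$ are $O(\sinh^2r/\rho^2)=O(E)$. This proves the second claim.

We have $d\lambda_\beta/d\beta=-\varphi'/(\Phi''+\beta\varphi'')$, and $\Phi'=-\beta\varphi'$ at $\lambda_\beta$. Hence
\[
0\le\frac d{d\beta}\Phi(\lambda_\beta)=-\beta\frac d{d\beta}\varphi(\lambda_\beta)
=\frac{\beta\varphi'^2}{\Phi''+\beta\varphi''}\le C .
\]
Since $\varphi$ is bounded below, $\Phi(\lambda_\beta)\to\min\Phi$ as $\beta\to0$. Integration in $\beta$ ends the proof.
\end{proof}

The point $\lambda_1$ is not explicit, but the next lemma removes it from the estimates.

\begin{lemma}\label{explicit}
At $\lambda=\lambda_1$ we have $1+E\asymp\Sigma$ and $J\asymp V^2/(1+V\sinh r)$.
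\end{lemma}

\begin{proof}
The equation for $\lambda=\lambda_1$ is $2(\lambda+z)=(1+4th)K'$. Together with \eqref{Kder} and Lemma \ref{compare}, it gives
\begin{equation}\label{two}
(\lambda+z)^2=(1+4th)^2(\xi^2+K),\qquad 0\le d^2-\big((\lambda+z)^2-K\big)\le Ct .
\end{equation}
Note also that $(1+4th)\xi\asymp tJ\sinh r$.

\smallskip
\emph{First case: $K\ge-1$.} By \eqref{mh}, $J\asymp h(h+1/t)\gtrsim1+1/t$ and $E\asymp J\sinh^2r$. By \eqref{two},
\[
\frac{d^2}{t^2}=\frac{(1+4th)^2\xi^2}{t^2}+8Kh\Big(\frac1t+2h\Big)+O\Big(\frac1t\Big).
\]
The first term on the right is comparable to $J^2\sinh^2r$, and the other two are $O(J)$. We also have $J\lesssim V^2$. Indeed, $J\asymp1+1/t$ if $K\le1$; if $K\ge1$, the three terms are nonnegative and the second is comparable to $J$. It follows that
\[
V^2\asymp J+J^2\sinh^2r\asymp J(1+E).
\]
Multiplying by $\sinh^2r$ gives $1+V\sinh r\asymp1+E$, and the estimate of $J$ follows.

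Next, $(1+t)\sinh r\lesssim tJ\sinh r\lesssim tV=d+t+\sqrt t$. If $d+t\ge\sqrt t$, this shows that $\ell\asymp1$. Otherwise $r\le d\le\sqrt t\le1$, and again $\ell\asymp1$. Thus
\[
\Sigma\asymp1+(1+1/t)\sinh^2r+d\sinh r/t\gtrsim 1+V\sinh r .
\]
Conversely $\Sigma\lesssim1+E$, because $(1+1/t)\sinh^2r\lesssim E$ and $d/t\le V$.

\smallskip
\emph{Second case: $K=-\rho^2\le-1$.} Now $1\le\rho\le r\le d$, $tV\asymp d+t$ and $(1+4th)\rho\asymp\rho+t$. Since $t\le\rho^2+t^2$, \eqref{two} gives
\[
(1+4th)^2\xi^2=(\lambda+z)^2+(1+4th)^2\rho^2\asymp(\lambda+z)^2+\rho^2+t^2\asymp d^2+t^2 .
\]
So $J\sinh r\asymp V$, which is the estimate of $J$. On the other hand $J\asymp(\rho+t)/t\sinh\rho$. Hence
\[
\frac{(1+t)\sinh r}{d+t}\asymp\frac{1+t}{\rho+t}\sinh\rho\in\Big[\frac{\sinh\rho}\rho,\ \sinh\rho\Big],
\]
and $\ell\asymp\rho\asymp1/h$. Thus $1+E\asymp E$ is comparable to the sum of the first two terms of $\Sigma$. The third term is at most $V\sinh r\asymp J\sinh^2r\lesssim E$, because $1/m\lesssim h$.
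\end{proof}

We come to the main result.

\begin{theorem}\label{main}
For all $t>0$, $r\ge0$ and $z\in\R$, the heat kernel of $\tSL$ satisfies
\[
\tp_t(r,z)\asymp\frac{e^{-t}}{t^2}\,\Sigma^{-1/2}\,e^{-d^2/4t}.
\]
More generally, for every $n\ge1$,
\[
\tp_{n,t}(r,z)\asymp\frac{e^{-n^2t}}{t^2}\Big(\frac{V^2}{1+V\sinh r}\Big)^{n-1}\Sigma^{-1/2}\,e^{-d^2/4t}.
\]
\end{theorem}

\begin{proof}
For $K=-\rho^2$ we have $-\frac1{\sinh\rho}\partial_\rho=\frac2m\partial_K$. So \eqref{rep} becomes
\begin{equation}\label{rep2}
\tp_{n,t}=\frac{e^{-n^2t}}{\pi^{n-1}(4\pi t)^2}\int_\R\big(e^{\Phi+n\varphi}Q_n\big)(iy)\,dy,
\qquad Q_1=1,\quad Q_{n+1}=\Big(\frac1{4t}+nh+\partial_K\Big)Q_n .
\end{equation}
Since $\partial_Kh_j=h_j^2$, an induction shows that $Q_n$ is a sum, over $0\le s\le n-1$ and over all $(j_1,\dots,j_s)$, of the monomials $t^{-(n-1-s)}h_{j_1}\cdots h_{j_s}$. The coefficients lie between two positive constants depending only on $n$. On the imaginary axis $0<h_j\le1/j^2\pi^2$, so we may integrate term by term.

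Fix a monomial and let $\chi=n\varphi+\ln h_{j_1}+\dots+\ln h_{j_s}$. By Lemma \ref{structure}, both $\chi-\varphi$ and $2n\varphi-\chi$ belong to $\mathcal P$. Proposition \ref{saddle} applies to $\psi=(K-\lambda^2)/4t+\chi$ and $b=z/2t$. It gives
\begin{equation}\label{term}
\int_\R e^{(\Phi+\chi)(iy)}dy\asymp\frac{e^{\Phi+\chi}}{\sqrt{\Phi''+\chi''}}(\bar\lambda).
\end{equation}
As $\varphi'\le\chi'\le2n\varphi'$, we have $\bar\lambda\in[\lambda_{2n},\lambda_1]$, so $\bar\lambda=\lambda_\beta$ for some $\beta\in[1,2n]$. Also $\chi''\asymp\varphi''$.

By Lemma \ref{compare}, $\Phi(\bar\lambda)=-d^2/4t+O(1)$, and $\varphi$ varies by $O(1)$ between $\bar\lambda$ and $\lambda_1$. So does each $\ln h_j$, uniformly in $j$, since $\ln h_j$ and $\varphi-\ln h_j$ are nondecreasing. Thus $m$, $h_j$, $h$ and $E$ take comparable values at these two points. Consequently \eqref{term} is comparable to
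\[
e^{-d^2/4t}\,m^{1-n}\,h_{j_1}\cdots h_{j_s}\,(1+E)^{-1/2},
\]
evaluated at $\lambda_1$. Summing these positive terms, we find that the integral in \eqref{rep2} is comparable to $e^{-d^2/4t}J^{n-1}(1+E)^{-1/2}$. Lemma \ref{explicit} concludes the proof.
\end{proof}

\begin{remark}
By L\'eandre's theorem \cite{Le}, $-4t\ln\tp_{n,t}$ tends to the squared subriemannian distance as $t\to0$. So $d$ is this distance for every $n$. For $n=1$ and $r\le1$ we have $\Sigma\asymp1+rd/t$, which is the factor found on the Heisenberg group \cite{Li2}. For $n=1$ and $r>0$, Proposition \ref{saddle} also gives an asymptotic formula whose error is uniform in $(t,r,z)$:
\[
\tp_t=\frac{e^{-t}}{(4\pi t)^2}\,\frac{\sqrt{2\pi}\,e^{\Phi}}{m\sigma}
\Big(1+O\Big(\frac1{\sigma(\lambda_*-\lambda_1)}\Big)\Big),\qquad\sigma^2=\Phi''+\varphi'',
\]
where all the functions are evaluated at $\lambda_1$.
\end{remark}

We record a special case. If $t\ge1$ and $r,|z|\le Mt$, then $\ell\asymp1+r$, the first term of $\Sigma$ dominates, and $d^2=r^2+z^2+O(t)$ by \eqref{d1}. So in this region, with constants depending on $M$,
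\begin{equation}\label{product}
\tp_t(r,z)\asymp t^{-2}e^{-t}\,e^{-z^2/4t}\,(1+r)e^{-r-r^2/4t}.
\end{equation}
By \eqref{d1} and \eqref{crude}, the upper bound in \eqref{product} holds everywhere with an absolute constant.

\subsection{From $\tSL$ to $\SL$}

\begin{theorem}\label{wrap}
For $t>0$, $r\ge0$ and $|z|\le\pi$, we have $p_{n,t}(r,z)\asymp(1+t)^{1/2}\,\tp_{n,t}(r,z)$. In particular, on $\SL$,
\[
p_t(r,z)\asymp\frac{(1+t)^{1/2}}{t^2}\,(1+r)\Big(1+\frac{d\tanh r}t\Big)^{-1/2}e^{-t-r-d^2/4t}.
\]
\end{theorem}

\begin{proof}
Let $d_k=d(r,z+2k\pi)$. By \eqref{d2}, $4\pi^2|k|(|k|-1)\le d_k^2-d^2\le Ck^2$. When $d$ is replaced by $d_k$, the quantities $\Sigma$ and $V$ do not decrease, and $V^2$ is multiplied by at most $C(1+(d_k^2-d^2)/t)$. Theorem \ref{main} gives
\[
\tp_{n,t}(r,z+2k\pi)\lesssim e^{-(d_k^2-d^2)/8t}\,\tp_{n,t}(r,z),
\]
and summing over $k$ proves the upper bound.

For $t\le1$ the term $k=0$ gives the lower bound. For $t\ge1$ and $|k|\le\sqrt t$, we have $d_k^2-d^2\le Ct$. Then $V$ and $\ell$ change by bounded factors. So does $\Sigma$, because $\sinh r\lesssim\cosh^2r/\ell^2$. All these terms are therefore comparable to $\tp_{n,t}(r,z)$, which proves the lower bound.

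Finally, $|z|\le\pi$ implies $d\le r+C$. As $(1+t)/(d+t)\ge1/(1+d)$, we get $\ell\asymp1+r$. Considering $r\le1$ and $r\ge1$ separately, we find $\Sigma\asymp e^{2r}(1+r)^{-2}(1+d\tanh r/t)$.
\end{proof}

\subsection{The time derivative of the kernel}

\begin{proposition}\label{time}
On $\tSL$, for all $t>0$,
\[
\Big|\partial_t\ln\tp_t+1-\frac{d^2}{4t^2}\Big|\le\frac Ct .
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{rep2} for $n=1$ gives
\[
\partial_t\ln\tp_t=-1-\frac2t-\frac{\langle\Phi\rangle}t,\qquad
\langle\Phi\rangle=\frac{\int_\gamma\Phi(\lambda_1+\zeta)e^{R(\zeta)}d\zeta}{\int_\gamma e^{R(\zeta)}d\zeta}.
\]
Here $\gamma$ and $R$ are those of Proposition \ref{saddle} for $\psi=(K-\lambda^2)/4t+\varphi$. The denominator has modulus at least $c/\sigma$. By Lemma \ref{compare}, $|\Phi'(\lambda_1)|=\varphi'(\lambda_1)\le C\sigma$. The Taylor remainder of $\Phi$ satisfies the first bound in \eqref{taylor}, since the measure of $(K-\lambda^2)/4t$ is smaller than that of $\psi$. Thus
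\[
|\Phi(\lambda_1+\zeta)-\Phi(\lambda_1)|\le C(1+\sigma^2\tau^2)\quad\text{on }\gamma .
\]
By \eqref{moment} and Lemma \ref{compare}, $\langle\Phi\rangle=-d^2/4t+O(1)$.
\end{proof}

\section{Optimal functional inequalities for the heat kernel}\label{s4}

In this section $n=1$. Lifting functions from $\SL$ to $\tSL$ commutes with $P_t$ and $\Gamma$. So it suffices to prove the inequalities of Theorems \ref{LY} and \ref{grad} on $\tSL$. The functions that show their optimality do not depend on $z$, and they serve on both groups.

\subsection{A gradient bound for the kernel}

Let $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. For a smooth function $f$ of $(r,z)$ only, \cite[Section 4.1]{Bo} gives
\begin{equation}\label{gamma2}
\Gamma_2(f)=f_{rr}^2+\Big(\frac{2f_r}{\sinh2r}-\tanh^2r\,f_{zz}\Big)^2
+2\Big(\frac{f_z}{\cosh^2r}+\tanh r\,f_{rz}\Big)^2\ge0 .
\end{equation}

\begin{proposition}\label{gradker}
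For every $\e>0$ and all $t>0$,
\begin{equation}\label{g1}
\Gamma(\ln\tp_t)\le(1+\e)\Big(1+\frac rt+\frac{d^2}{4t^2}\Big)+\frac{C_\e}t .
\end{equation}
In particular $|\nabla\tp_t|\le CV\tp_t$. If $t\ge1$, $r\ge t/M$ and $d\le Mt$, then
\begin{equation}\label{g2}
\Gamma(\ln\tp_t)\le\Big(1+\frac d{2t}\Big)^2+\frac{C_M}t .
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{g1} we use Hamilton's argument \cite{Ha}. Fix $0<s<t$ and $\eta>0$. For $0\le\tau\le t-s$, put
\[
u=\tp_{s+\tau}+\eta,\qquad F=\tau u\,\Gamma(\ln u)-u\ln\frac{\|\tp_s\|_\infty+\eta}u .
\]
By \eqref{gamma2}, $(\partial_\tau-L)F=-2\tau u\,\Gamma_2(\ln u)\le0$, and $F\le0$ at $\tau=0$. The function $F$ is bounded, because $|X\tp_{s+\tau}|\le\|\tp_{s/2+\tau}\|_2\|X\tp_{s/2}\|_2$ and likewise for $Y$. Since the diffusion does not explode, $F\le0$ for all $\tau$. Letting $\eta\to0$, we get
\[
(t-s)\,\Gamma(\ln\tp_t)\le\ln\big(\|\tp_s\|_\infty/\tp_t\big).
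\]
Take $s=\e t$ with $\e<1$. Theorem \ref{main} and \eqref{crude} give
\[
(1-\e)\,t\,\Gamma(\ln\tp_t)\le t+r+\frac{d^2}{4t}+\frac12\ln\Big(1+\frac{d^2}t\Big)+C_\e .
\]
The logarithmic term is at most $\e d^2/4t+C_\e$. This proves \eqref{g1}, after a change of $\e$.

For \eqref{g2}, the constants may depend on $M$. Write
\[
\tp_t=\frac{e^{-t}}{(4\pi t)^2}\int_\R G\,dy,\qquad G=e^{((y-iz)^2-\rho^2)/4t}\frac\rho{\sinh\rho}.
\]
We have $\rho^2-y^2\ge r^2$, because $K-\lambda^2\in\mathcal P$. We also have $r\le\rho\le r+|y|$ and $\sinh\rho\ge\sinh r\cosh y$. With \eqref{product}, these bounds give
\[
t^{-2}e^{-t}\int_\R(1+|y|)\,|G|\,dy\lesssim\tp_t .
\]
Next, $\partial_r\rho=\tanh r\coth\rho=1+O(e^{-2r})$. Since $r\asymp t$,
\[
\frac{\partial_rG}G=-\Big(\frac\rho{2t}+\coth\rho-\frac1\rho\Big)\partial_r\rho
=-1-\frac r{2t}+O\Big(\frac{1+|y|}t\Big),\qquad
\frac{\partial_zG}G=-\frac{z+iy}{2t}.
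\]
Therefore $|\nabla\ln\tp_t|\le1+\sqrt{r^2+z^2}/2t+C/t$, and \eqref{g2} follows from \eqref{d1}.
\end{proof}

\subsection{The optimal Li--Yau inequality}

\begin{theorem}\label{LY}
Let $\alpha,\Lambda\in\R$. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a constant $A$ such that, for all $t>0$ and all positive continuous functions $f$ on $\G$ of at most exponential growth in $d$,
\[
\Gamma(\ln P_tf)\le\alpha\,\partial_t\ln P_tf+\Lambda+\frac At .
\]
\item[(ii)] $\alpha>1$ and $\Lambda\ge\alpha^2/(\alpha-1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and put $\kappa=\alpha-1$ and $x=d/2t$. The constants may depend on $\alpha$. We claim that
\begin{equation}\label{claim}
\Gamma(\ln\tp_t)-\alpha x^2\le1+\frac1\kappa+\frac Ct .
\end{equation}
Apply \eqref{g1} with $\e=\min(1,\kappa/2,1/2\kappa)$. The left side of \eqref{claim} is then at most
\[
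1+\frac1{2\kappa}+\frac{2r}t-\frac\kappa2x^2+\frac Ct .
\]
Since $r/t\le2x$, this proves the claim if $t\le1$, or $r/t\le1/4\kappa$, or $x\ge8/\kappa$. In the remaining case \eqref{g2} applies, and $(1+x)^2-\alpha x^2\le1+1/\kappa$. This proves \eqref{claim}.

We have $\alpha+1+1/\kappa=\alpha^2/(\alpha-1)$. So \eqref{claim} and Proposition \ref{time} give the inequality of (i) for the kernel $\tp_t$. Now
\begin{equation}\label{conv}
P_tf(g)=\int f(g')\,\tp_t(g'^{-1}g)\,d\mu(g'),
\end{equation}
and our estimates allow differentiation under the integral. The Cauchy--Schwarz inequality gives
\[
\frac{\Gamma(P_tf)}{P_tf}(g)\le\int f(g')\,\big(\tp_t\,\Gamma(\ln\tp_t)\big)(g'^{-1}g)\,d\mu(g'),
\]
and (i) follows.

Conversely, consider the Busemann function $\mathfrak b=-\frac12\ln(\cosh2r-\sinh2r\cos\theta)$. It satisfies $\Gamma(\mathfrak b)=1$ and $L\mathfrak b=-2$. Along the diffusion it is thus a Brownian motion with constant drift, and $P_te^{s\mathfrak b}=e^{(s^2-2s)t}e^{s\mathfrak b}$. Letting $t\to\infty$ in (i) gives $s^2-\alpha(s^2-2s)\le\Lambda$ for every real $s$. This is (ii).
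\end{proof}

\subsection{The best constant in the gradient bound for the semigroup}

For $1\le q<\infty$, let $\mathcal K_q(t)$ be the best constant in
\[
|\nabla P_tf|\le\mathcal K_q(t)\,\big(P_t|\nabla f|^q\big)^{1/q},
\]
where $f$ ranges over the smooth functions on $\G$ such that $f$ and $|\nabla f|$ are bounded.

We shall use the local Poincar\'e inequality on Lie groups \cite[Section 5.6]{SC}. For $R\le R_0$ and $B=B(g,R)$, with $f_B$ the mean of $f$ on $B$, it reads
\begin{equation}\label{poinc}
\int_B|f-f_B|\,d\mu\le C_{R_0}R\int_{B(g,3R)}|\nabla f|\,d\mu .
\end{equation}
The reduction to a weighted Poincar\'e inequality in the proof below comes from \cite{BBBC}. The idea of controlling the tail by a lower bound on $\partial_t\ln\tp_t$ is taken from \cite{BY}. The order of growth is decided in the region $d\lesssim t$, where we use \eqref{product}.

\begin{theorem}\label{grad}
On both groups, for all $t>0$ and with constants depending only on $q$,
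\[
\mathcal K_q(t)\asymp\big((1+t)^{3/2}e^t\big)^{1/q}.
\]
\end{theorem}

\begin{proof}
Write $d\mu_t=\tp_t\,d\mu$ and $H=t^{3/2}e^t$, and let $e$ denote the identity when it occurs as a point.

\smallskip
\emph{Lower bound.} The function $f=\tanh r\cos\theta$ is smooth and bounded, $Lf=0$, and $|\nabla f|=\cosh^{-2}r$. Hence $P_tf=f$. Evaluating the inequality at $e$ and using the upper bound in \eqref{product}, we get
\[
\mathcal K_q(t)^{-q}\le\int\cosh^{-2}r\,d\mu_t\le\min(1,C/H).
\]

\emph{Upper bound.} By left invariance we work at $e$. Conjugation by $\exp(\pi Z/2)$ is the automorphism $\iota:(r,\theta,z)\mapsto(r,\theta+\pi,z)$. It sends $X,Y$ to $-X,-Y$ and preserves $\mu_t$. Replacing $f$ by $(f-f\circ\iota)/2$ does not change $\nabla P_tf(e)$, and it does not increase the norm of $|\nabla f|$ in $L^q(\mu_t)$. We may thus assume that $f\circ\iota=-f$. Then $f$ has mean zero on every ball centred on the axis $r=0$. By \eqref{conv} and Proposition \ref{gradker},
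\[
|\nabla P_tf(e)|\le C\int|f|\,V\,d\mu_t .
\]

Since $|\nabla V|\le1/t$ almost everywhere, Propositions \ref{time} and \ref{gradker} give
\[
\operatorname{div}\Big(\frac{\nabla\tp_t}V\Big)=\frac{\partial_t\tp_t}V-\frac{\Gamma(V,\tp_t)}{V^2}
\ge\frac{\tp_t}V\Big(\frac{d^2}{4t^2}-1-\frac Ct\Big).
\]
The right side is at least $-CV\tp_t$ everywhere. For a large absolute constant $M$, it is at least $cV\tp_t$ outside $\mathcal B=\{d<M(t+\sqrt t)\}$. Multiply by $|f|$ and integrate by parts, which the Gaussian decay allows. We obtain
\begin{equation}\label{tail}
|\nabla P_tf(e)|\le C\int|\nabla f|\,d\mu_t+C\int_{\mathcal B}|f|\,V\,d\mu_t .
\end{equation}
If $t\le1$, then $V\asymp t^{-1/2}$ and $\tp_t\asymp t^{-2}$ on $B(e,6M\sqrt t)$. By \eqref{poinc}, the last term in \eqref{tail} is at most $C\int|\nabla f|\,d\mu_t$. This settles small times.

Let now $t\ge1$. The set $\mathcal B$ lies in $\mathcal C=\{r,|z|\le2Mt\}$, and $V\asymp1$ on $\mathcal C$. By \eqref{product}, on $\mathcal C\cap\{r\ge1/2\}$,
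\[
d\mu_t\asymp t^{-2}e^{-t}e^{-z^2/4t}\,W(r)\,dr\,d\theta\,dz,\qquad W(r)=(1+r)e^{r-r^2/4t}.
\]
The upper bound here holds on the whole group. Note that $\int_0^\infty W\le CH$. Put $\omega(r)=W(r)^{-1}\int_r^\infty W$. Then $\omega\le CH/W$. For $r\ge2t$ we have the better bound
\[
\omega(r)\le\int_0^\infty(1+s)e^{-s^2/4t}ds\le Ct .
\]
For fixed $(\theta,z)$ and $r\ge1$,
\[
|f(r)|\le2\int_{1/2}^1|f|\,ds+\int_{1/2}^r|\nabla f|\,ds .
\]
Integrating this inequality and writing $\mathcal T=\mathcal C\cap\{r\le1\}$, we find
\begin{equation}\label{hardy}
\int_{\mathcal C}|f|\,d\mu_t\le CH\int_{\mathcal T}|f|\,d\mu_t+C\int_{\mathcal C}|\nabla f|\,\omega\,d\mu_t .
\end{equation}

Cover $\mathcal T$ by the balls $B(\exp jZ,R)$, where $j\in\Z$, $|j|\le2Mt$ and $R$ is an absolute constant. By \eqref{d1}, the tripled balls lie in $\{r\le3R,\ |z-j|\le3R\}$, so they have bounded overlap. By \eqref{product}, $\tp_t$ is comparable to a constant on each of them. Hence \eqref{poinc} gives
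\[
\int_{\mathcal T}|f|\,d\mu_t\le C\int_{\{r\le3R\}}|\nabla f|\,d\mu_t .
\]
Combining this with \eqref{tail} and \eqref{hardy}, we get
\[
|\nabla P_tf(e)|\le C\int|\nabla f|\,\Theta\,d\mu_t,\qquad\Theta=t+\frac H{W(r)}\,1_{r\le2t}.
\]
On $[0,2t]$ we have $W(r)\ge e^{r/2}$. So $\Theta\le CH$, which settles $q=1$. For $q>1$, with conjugate exponent $q'$,
\[
\int_{\{r\le2t\}}(H/W)^{q'}d\mu_t\le CH^{q'-1}\int_0^{2t}W^{1-q'}dr\le C_qH^{q'-1}.
\]
Thus $\|\Theta\|_{L^{q'}(\mu_t)}\le C_qH^{1/q}$, and H\"older's inequality ends the proof.
\end{proof}

\subsection{The reverse spectral gap inequality in large time}

Let $S(t)$ be the entropy of the heat kernel of $\G$, that is, $-\int\tp_t\ln\tp_t\,d\mu$ or $-\int p_t\ln p_t\,d\mu$. By \cite[Section 4.4]{Bo}, the best constant in
\[
\Gamma(P_tf)\le C(t)\big(P_tf^2-(P_tf)^2\big)
\]
is $C(t)=S'(t)/2$, and it is nonincreasing in $t$.

\begin{proposition}
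On both groups, $2\le C(t)\le2+O(\ln t/t)$ for $t\ge2$.
\end{proposition}

\begin{proof}
For $t\ge1$, Theorem \ref{main}, \eqref{d1} and \eqref{crude} give
\[
-\ln\tp_t=t+r+\frac{r^2+z^2}{4t}+O\Big(\ln(1+t+r+|z|)+\frac{|z|}t\Big).
\]
By Theorem \ref{wrap}, the same formula holds for $p_t$, with $|z|\le\pi$. We have $L\ln\cosh r=2$ and $\Gamma(\ln\cosh r)\le1$. So under the heat kernel measure, $\ln\cosh r$ has mean $2t$ and variance at most $2t$. On $\tSL$, $Lz=0$ and $\Gamma(z)\le1$, so the mean of $z^2$ is at most $2t$. Since $r=\ln\cosh r+O(1)$, it follows that $S(t)=4t+O(\ln(1+t))$.

As $S$ is concave, $S'(t)\ge4$ and $S'(t)\le2(S(t)-S(t/2))/t=4+O(\ln t/t)$.
\end{proof}

\end{document}
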